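# Finite-dimensional representations of higher rank Askey–Wilson algebras and of skein algebras of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ not be a root of unity. For every $m$ we classify the finite-dimensional simple modules of the centralizer of $U_q(\mathfrak{sl}_2)$ in $U_q(\mathfrak{sl}_2)^{\otimes m}$, that is, of the higher rank Askey–Wilson algebra. No genericity or diagonalizability is assumed. We deduce the classification of the finite-dimensional simple modules of the Kauffman bracket skein algebra of every compact oriented surface. In genus at least two there are none.

## 1. Introduction

Let $\mathbb F$ be an algebraically closed field of characteristic $0$, let $A\in\mathbb F^\times$ not be a root of unity, and put $q=A^2$. Let $U=U_q(\mathfrak{sl}_2)$, with the conventions of [H2]:
$$\Delta E=E\otimes1+K\otimes E,\qquad \Delta F=F\otimes K^{-1}+1\otimes F,\qquad \Lambda=(q-q^{-1})^2FE+qK+q^{-1}K^{-1}.$$
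Let $Z_m$ be the centralizer of the diagonal copy of $U$ in $U^{\otimes m}$. It contains the intermediate Casimir element $\Lambda_I$ of each interval $I\subset\{1,\dots,m\}$. The elements $\Lambda_1,\dots,\Lambda_m$ and $\Lambda_0:=\Lambda_{\{1,\dots,m\}}$ are central in $Z_m$.

Huang [H2] embedded the universal Askey–Wilson algebra in $Z_3$. He showed that the multiplicity spaces of triple tensor products of finite-dimensional modules, and of suitably generic Verma modules, are simple modules over it. For general $m$, the algebra $Z_m$ is the (special) Askey–Wilson algebra of rank $m-2$. It is isomorphic to the Kauffman bracket skein algebra $\mathrm{Sk}(\Sigma_{0,m+1})$ of the sphere with $m+1$ holes [BFK, BR, CL].

### Previous results

- In rank one, the finite-dimensional simple modules were classified by Huang [H1].
- The skein algebra of the one-holed torus is $U'_q(\mathfrak{so}_3)$ [BP]. Its modules were classified by Havlíček and Pošta [HP]. Iorgov and Klimyk [IK] treated $U'_q(\mathfrak{so}_n)$, which for $n=4$ is closely related to the two-holed torus.
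- In higher rank, particular modules have been constructed and related to multivariate orthogonal polynomials [DDV, GW]. The study of the representations is posed as an open direction in [CFPR], and for $q=1$ in [CGPV]. I know of no classification for any $m\ge4$.
- In genus at least $3$, with at most one boundary component, Guu [G] showed that the skein algebra over $\mathbb Q(A)$ has no one-dimensional module.

### New results

Put $\theta(t)=t+t^{-1}$. Call $t\in\mathbb F^\times$ *integral* if $t\in\pm q^{\mathbb Z}$, and *dominant* if $t=\pm q^d$ with $d\ge1$.

Let $M(t)$ be the Verma module of highest weight $tq^{-1}$, on which $\Lambda=\theta(t)$. Its simple quotient $L(t)$ has dimension $d$ if $t=\pm q^d$ is dominant, and equals $M(t)$ otherwise. For a $U$-module $X$ put
$$\mathrm{Sing}_w X=\{v\in X: Ev=0,\ Kv=wq^{-1}v\}.$$

Let $n=m+1\ge3$ and $c=(c_0,\dots,c_m)\in\mathbb F^n$. A *lift* of $c$ is a tuple $t$ with $\theta(t_i)=c_i$ for all $i$. Put
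$$S(t)=\{i: t_i\text{ is not dominant}\},\qquad d_i=\dim L(t_i)\quad(i\notin S(t)).$$
Call $c$ *resonant* if some lift satisfies $\prod t_i\in q^{n+2\mathbb Z}$.

The skein algebra treats the $n$ holes symmetrically, so they may be renumbered. For each set $S$ of holes, fix any numbering in which $S=\{0,\dots,|S|-1\}$. A module attached to $S$ below is written in that numbering.

**Theorem A.** *The finite-dimensional simple $Z_m$-modules on which each $\Lambda_i$ acts by $c_i$ are the nonzero modules in the following list.*

**(I)** *For a lift $t$ with $S(t)=\emptyset$, the module*
$$\mathcal M(t)=\mathrm{Hom}_U\big(L(t_0),\,L(t_1)\otimes\dots\otimes L(t_m)\big).$$

**(II)** *For each lift $t$ with $|S(t)|\ge2$ and $\prod t_i=q^{n-2+2\ell}$, $\ell\in\mathbb Z_{\ge0}$, the module*
$$\mathcal L(t)=\mathrm{Sing}_{1/t_0}\big(L(t_1)\otimes\dots\otimes L(t_m)\big).$$
*Its dimension is the coefficient of $z^\ell$ in $(1-z)^{2-|S(t)|}\prod_{i\notin S(t)}(1+z+\dots+z^{d_i-1})$.*

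**(III)** *If $c$ is not resonant, one module $\mathcal P(c,S)$ for each three-element set $S$ such that every $c_i$ with $i\notin S$ has a dominant lift. Its dimension is $\prod_{i\notin S}d_i$.*

*The only isomorphisms within the list are the following. If $S(t)=\{i,j\}$ and $t_i$ is not integral, then inverting both $t_i$ and $t_j$ does not change $\mathcal L(t)$.*

The modules (III) are constructed in §4.3.

For example, let $c_i=\theta(q^{d_i})$ with $d_i\geq 1$. Suppose that all the sums $\sum\pm d_i$ are congruent to $n$ modulo $2$ and have absolute value at least $n-2$. Then there are exactly $2^{n-1}-n$ simple modules. Indeed, $2^{n-1}$ lifts have $\ell\ge0$. Among them, $n+1$ have $|S(t)|\le1$ if the module (I) is nonzero, and $n$ do otherwise.

**Theorem B.** *Let $\Sigma_{g,n}$ be the compact oriented surface of genus $g$ with $n$ holes.*

1. *If $g\ge2$ or $(g,n)=(1,0)$, then $\mathrm{Sk}(\Sigma_{g,n})$ has no nonzero finite-dimensional module.*
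2. *Let $g=1$ and $n\geq1$. On a finite-dimensional simple module, the $i$-th boundary curve acts by $-\theta(\varepsilon_iq^{d_i})$ for some $\varepsilon_i=\pm1$ and $d_i\ge1$. With these boundary values there are:*
   - *exactly one simple module, of dimension $\prod d_i$, if $\prod\varepsilon_i=-1$;*
   - *exactly four, each of dimension $\frac12\prod d_i$, if $\prod\varepsilon_i=1$ and $\sum(d_i-1)$ is odd;*
   - *none otherwise.*

The proof of Theorem A does not use the rank one classification. We realize every simple module as a space of singular vectors in a simple $U^{\otimes m}$-module $X$. If $X$ is not a tensor product of highest weight modules, finite-dimensionality forces an intermediate Casimir element to satisfy a polynomial equation on all of $X$. This forces all but two tensor factors of $X$ to be finite-dimensional. Theorem B follows by cutting along a nonseparating curve.

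## 2. Preliminaries

### 2.1. Singular vectors

Let $\mathcal O$ be the category of $U$-modules on which $K$ is diagonalizable and $E$ is locally nilpotent. For a $U$-module $X$, let $X^\natural$ be its largest submodule in $\mathcal O$, and let $X[\lambda]$ be the $\lambda$-eigenspace of $K$.

Call $w$ *admissible* if $w^{-1}$ is not dominant. Every scalar equals $\theta(w)$ for some admissible $w$. If $w$ is not integral, both $w$ and $w^{-1}$ are admissible.

**Lemma 2.1.** *Let $w$ be admissible.*

(a) *The functor $\mathrm{Sing}_w$ is exact on $\mathcal O$, and $Y[wq^{-1}]=\mathrm{Sing}_wY\oplus F\,Y[wq]$ for $Y\in\mathcal O$.*

(b) *For $Y,Y'\in\mathcal O$ we have $\dim\mathrm{Sing}_w(Y\otimes M(t)\otimes Y')=\dim (Y\otimes Y')[w/t]$.*

*Proof.* On $Y[w'q^{-1}]$, the operator $F^jE^j$ is a nonzero multiple of $\prod_{i=0}^{j-1}(\Lambda-\theta(q^{2i}w'))$. So $\Lambda$ is locally finite, and its eigenvalues on $Y[wq]$ are among the $\theta(q^{2i}w)$ with $i\ge1$. By admissibility these differ from $\theta(w)$. Hence $\mathrm{Sing}_wY$ is the generalized $\theta(w)$-eigenspace of $\Lambda$ on $Y[wq^{-1}]$, and $FY[wq]$ is the sum of the others. This proves (a).

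By the tensor identity, $Y\otimes M(t)\otimes Y'$ is induced from the Borel subalgebra. It is therefore a union of modules with Verma flags, in which $M(t\lambda)$ occurs $\dim(Y\otimes Y')[\lambda]$ times in total. Since $\dim\mathrm{Sing}_wM(w')=\delta_{w,w'}$, (b) follows from (a). ∎

**Lemma 2.2.** *Let $T,T'$ be tensor products of highest weight modules, and let $X$ be any $U$-module.*

(a) *If $E$ is injective on $X$, it is injective on $T\otimes X\otimes T'$. The same holds for $F$.*

(b) *We have $(T\otimes X)^\natural=T\otimes X^\natural$ and $(X\otimes T)^\natural=X^\natural\otimes T$.*

(c) *If $\Lambda=\theta(t)$ on $X$ and $V$ is finite-dimensional, then $\prod_\lambda(\Lambda-\theta(t\lambda))$ kills $X\otimes V$ and $V\otimes X$. Here $\lambda$ runs over the weights of $V$, with multiplicity.*

*Proof.* For (a), examine the component of a vector of extreme weight in $T\otimes T'$. For (b), do the same, subtract that component, and induct. Part (c) is an identity in $U/(\Lambda-\theta(t))\otimes\mathrm{End}\,V$. It holds for the faithful module $X=M(t)$ because of the Verma flag. ∎

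### 2.2. The locally finite subalgebra

Let $U$ act on itself by $\mathrm{ad}(u)x=\sum u_{(1)}x\,\mathcal S(u_{(2)})$, where $\mathcal S$ is the antipode. Put $k=K^{-1}$ and $e=EK^{-1}$. Let $R$ be the subalgebra generated by $e,k,F,\Lambda$. The span of these four elements is ad-stable, and $\Delta R\subset U\otimes R$.

For $d\ge0$, the elements $\Lambda^iK^je^d$ form a basis of the weight space $q^{2d}$ of $U$, and
$$\mathrm{ad}(E)(\Lambda^iK^je^d)=(1-q^{2j})\,E\Lambda^iK^je^d.\tag{1}$$
So the highest weight vectors of weight $q^{2d}$ form $\mathbb F[\Lambda]e^d$. This gives the decomposition of Joseph and Letzter [JL]:
$$R=\bigoplus_{d\ge0}\mathbb F[\Lambda]\otimes H_d,\qquad H_d=\mathrm{ad}(U)e^d .$$
Here $H_d$ is simple of dimension $2d+1$, with lowest weight vector $F^d$.

Write $\mathbf U=U^{\otimes m}$ and $Z=Z_m$. For $u\in U$, let $u_j$ be $u$ placed in factor $j$, and let $u^{[j]}$ be the iterated coproduct of $u$ placed in factors $1,\dots,j$. We identify $u$ with $u^{[m]}$, so that $U$ acts on $\mathbf U$ by ad with invariants $Z$. Put
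$$B=B_m=R^{[1]}R^{[2]}\cdots R^{[m]}.$$
The identity $r^{[j]}b=\sum\mathrm{ad}(r_{(1)})(b)\,r_{(2)}^{[j]}$, for $b\in B_{j-1}$, shows that $B$ is a subalgebra. It is ad-stable and locally finite.

The map $x\otimes u\mapsto(x\otimes1)u^{[j]}$ is a bijection $U^{\otimes(j-1)}\otimes U\to U^{\otimes j}$, as for any Hopf algebra. So multiplication $R^{\otimes m}\to B$ is an isomorphism of $U$-modules.

Let $\mathcal K\subset B$ be the monoid generated by the $k^{[j]}$. An *equivariant module* is a $B$-module $Y$ that is also an object of $\mathcal O$, such that the action $B\otimes Y\to Y$ is $U$-linear. An example is $X^\natural$ for any $\mathbf U$-module $X$.

**Lemma 2.3.**

(a) $\mathbf U=\mathcal K^{-1}B=B\mathcal K^{-1}$.

(b) *Elements of $\mathcal K$ act injectively on every equivariant module.*

(c) $Z=B^U$.

*Proof.* (a) Grade $\mathbf U$ by $\mathbb Z^m$. Elements of $\mathcal K$ commute with homogeneous elements up to scalars. So the homogeneous $x$ with $x\mathcal K\cap B\neq\emptyset$ span a subalgebra. It contains every $K_j^{\pm1}$. It contains $f_j$ for $f\in\{e,F\}$, because
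$$f_jk^{[j-1]}=f^{[j]}k^{[j-1]}-f^{[j-1]}k^{[j]}.$$
Hence it is $\mathbf U$.

(b) Write $k,e$ for $k^{[j]},e^{[j]}$. In $R$ we have
$$ke=q^{-2}ek,\qquad \Lambda k=(q-q^{-1})^2Fe+q+q^{-1}k^2.$$
So $e$ preserves $\ker k$ and is injective on it. Equivariance gives the operator identities $Ek=kE+(1-q^{-2})e$ and $Ee=q^2eE$. Therefore
$$kE^iy=-(1-q^{-2i})E^{i-1}ey\qquad(y\in\ker k).$$
By induction, every $E^i$ is injective on $\ker k$. Since $E$ is locally nilpotent, $\ker k=0$.

(c) Let $B'$ be the ad-locally finite part of $\mathbf U$. Then $B'/B$ is an equivariant module, and it is $\mathcal K$-torsion by (a). By (b) it is zero, so $Z\subset B$. ∎

### 2.3. Skein algebras

We use the Kauffman bracket with parameter $A$. A *numbering* identifies $\Sigma_{0,m+1}$ with a disc that has holes $1,\dots,m$ in a row and outer boundary $0$. The Reshetikhin–Turaev construction then gives an isomorphism
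$$\mathrm{Sk}(\Sigma_{0,m+1})\cong Z_m\tag{2}$$
that sends the curve around an interval $I$ to $-\Lambda_I$ [BFK, BR, CL].

The references take $q$ generic, so we recall why (2) holds for every $q$ that is not a root of unity. The surface retracts onto $m$ nested loops, the $j$-th of which encloses the holes $1,\dots,j$. Jones–Wenzl projectors identify the skein algebra, as a vector space, with $\big((\bigoplus_VV^*\otimes V)^{\otimes m}\big)^U$. Here $V$ runs over the finite-dimensional simple modules of type 1. The double braiding identifies $\bigoplus_V V^*\otimes V$ with $R$ [JL, VY]. The map (2) then becomes the multiplication $(R^{\otimes m})^U\to B^U$, which is a bijection onto $Z_m$ by §2.2.

We also use the following standard consequences of the fusion rules [KL].

- For $t_i=q^{d_i}$, the module $\mathcal M(t)$ is the skein module of a ball with $n$ boundary points, coloured by the Jones–Wenzl projectors on $d_i-1$ strands. Changing the signs of $t_i$ and $t_j$ twists it by the automorphism that negates the curves separating $i$ from $j$. In particular, $\mathcal M(t)$ does not depend on the numbering.
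- If $\prod t_i=q^{n-2}$, the product of the highest weight vectors in $L(t_1)\otimes\dots\otimes L(t_m)$ spans a one-dimensional module $\chi_t$. Any curve enclosing a set $I$ of holes acts on it by
$$-\theta\Big(q^{1-|I|}\prod_{i\in I}t_i\Big).\tag{3}$$
This holds for dominant $t_1,\dots,t_m$, hence for all $t$ by Zariski density. So $\chi_t$ does not depend on the numbering either.
- $Z_2=\mathbb F[\Lambda_0,\Lambda_1,\Lambda_2]$.

## 3. Simple modules are spaces of singular vectors

This section adapts classical ideas of Lepowsky–McCollum [LM] and Bernstein–Gelfand [BG]. Throughout, $w$ is admissible.

**Lemma 3.1.** *Let $X$ be a $\mathbf U$-module, let $v\in\mathrm{Sing}_wX$, and let $P$ be an ad-stable left ideal of $B$. Then $(\mathbf UPv)^\natural=Pv$ and $\mathrm{Sing}_w(\mathbf UPv)=P^Uv$.*

*Proof.* The identity $pr=\sum r_{(2)}\,\mathrm{ad}(\mathcal S^{-1}r_{(1)})(p)$ gives $PR^{[m]}\subset P$. Since $Uv=\mathbb F[F]v$, the space $Pv$ is the image of a $U$-linear map $P\otimes M(w)\to X$. The equivariant module $(\mathbf UPv)^\natural/Pv$ is $\mathcal K$-torsion, hence zero by Lemma 2.3.

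By Lemma 2.1(a), $\mathrm{Sing}_w(Pv)$ is spanned by the images of the spaces $\mathrm{Sing}_w(V\otimes M(w))$, where $V$ runs over the simple summands of $P$. Each such $V$ is isomorphic to some $H_d$. So each of these spaces is a line, by Lemma 2.1(b).

Let $\sum p_a\otimes r_a$ span $(V\otimes H_d)^U$. The map $y\mapsto\sum p_a\otimes r_ay$ from $M(w)$ to $V\otimes M(w)$ is $U$-linear. It is nonzero because $F^d\in H_d$. Its value on the highest weight vector therefore spans the line. The image of that value in $X$ is $(\sum p_ar_a)v$, which lies in $P^Uv$. ∎

**Proposition 3.2.** *The map $X\mapsto\mathrm{Sing}_wX$ is a bijection between isomorphism classes of simple $\mathbf U$-modules with $\mathrm{Sing}_wX\ne0$ and isomorphism classes of simple $Z$-modules on which $\Lambda_0=\theta(w)$.*

*Proof.* Lemma 3.1 gives $\mathrm{Sing}_w(\mathbf Uv)=Zv$. So $\mathrm{Sing}_wX$ is simple.

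Suppose $\phi:\mathrm{Sing}_wX\to\mathrm{Sing}_wX'$ is an isomorphism, and let $0\ne v\in \mathrm{Sing}_wX$. Then $\mathrm{Sing}_w$ of the submodule $\mathbf U(v,\phi v)\subset X\oplus X'$ is the graph of $\phi$. This submodule is therefore proper, and it is the graph of an isomorphism $X\cong X'$.

For surjectivity, consider $Q=\mathbf U\otimes_UM(w)=U^{\otimes(m-1)}\otimes M(w)$, with generator $v$. Decompose $B_{m-1}=\bigoplus V_\alpha$ into simple modules. Then $Z=(B_{m-1}\otimes R)^U$ is free over $\mathbb F[\Lambda_0]$, with one basis element for each $\alpha$. By the proof of Lemma 3.1, that element sends $v$ to a nonzero vector of $V_\alpha\otimes M(w)$. Hence the annihilator of $v$ in $Z$ is $Z(\Lambda_0-\theta(w))$.

Let $\mathfrak m$ be a maximal left ideal of $Z$ containing $\Lambda_0-\theta(w)$. Lemma 3.1 with $P=B\mathfrak m$ gives $\mathrm{Sing}_w(\mathbf U\mathfrak mv)=\mathfrak mv$, which does not contain $v$. So $Q/\mathbf U\mathfrak mv$ has a simple quotient $X$, and $\mathrm{Sing}_wX\cong Z/\mathfrak m$. ∎

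Write $X(W,w)$ for the $\mathbf U$-module corresponding to $W$. Put $Y(W,w)=X(W,w)^\natural$. It equals $Bv$ for any nonzero $v\in W$, so its weights lie in $wq^{-1+2\mathbb Z}$.

**Corollary 3.3.**

(a) *For an ad-stable subspace $P\subset B$, we have $Pv=0$ in $X(W,w)$ if and only if $(BP)^Uv=0$ in $W$.*

(b) *If $w$ is not integral, $\Lambda_0$ has the same eigenvalues on $Y(W,w)$ and on $Y(W,w^{-1})$.*

*Proof.* (a) We have $(BP)^Uv=\mathrm{Sing}_w(\mathbf UPv)$, and $\mathbf UPv$ is either $0$ or $X(W,w)$.

(b) Let $P$ be finite-dimensional and ad-stable, and let $f$ be a polynomial. Then $f(\Lambda_0)P$ is ad-stable. By (a), whether $f(\Lambda_0)Pv$ vanishes does not depend on the choice of $w$. ∎

## 4. Proof of Theorem A

Let $W$ be a finite-dimensional simple $Z$-module with central values $c$. Let $w$ be admissible with $\theta(w)=c_0$. Put $X=X(W,w)$ and $Y=Y(W,w)$, and fix $0\ne v\in W$.

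### 4.1. Finite and infinite holes

For dominant $s$, let $I_i(s)\subset Z$ be the common annihilator of all $\mathcal M(t)$ with $t_i=s$. Say that $W$ is *finite at $i$* if $I_i(s)W=0$ for some $s$. Let $S=S(W)$ be the set of holes at which $W$ is not finite. By §2.3, this set does not depend on the numbering.

We use two standard facts. First, the finite-dimensional simple modules separate the elements of $U$ [J]. Second, if $X$ contains a copy of $L(s)$ for the action of the $i$-th factor, then $L(s)$ splits off from $X$ as its $i$-th tensor factor.

**Lemma 4.1.**

(a) *For $i\ge1$, $W$ is finite at $i$ if and only if $X$ has a finite-dimensional $i$-th tensor factor.*

(b) *$W$ is finite at $0$ if and only if $Y$ contains a nonzero finite-dimensional $U$-submodule. In that case $Y$ is a sum of such submodules.*

*Proof.* (a) Let $J\subset\mathbf U$ be the ideal generated by the annihilator of $L(s)$ in factor $i$. By separation, $I_i(s)=Z\cap J$. So $JX=0$ implies $I_i(s)W=0$. Conversely, if $I_i(s)W=0$, then $(B\cap J)v=0$ by Corollary 3.3(a). Lemma 2.3(a) gives $Jv=0$, and so $JX=0$.

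(b) Suppose $I_0(s)W=0$ with $s=\pm q^d$. The space $P=H_d^{[m]}$ kills every $U$-submodule isomorphic to $L(s)$, so $(BP)^U\subset I_0(s)$. By Corollary 3.3(a), $F^dv=0$. Thus $Uv$ is finite-dimensional.

Conversely, suppose that the sum $Y_f$ of the finite-dimensional submodules of $Y$ is nonzero. It is $B$-stable, and $Y/Y_f$ is $\mathcal K$-torsion because $X$ is simple. So $Y=Y_f$, and $Uv\cong L(w)$ with $w$ dominant.

Let $z\in I_0(w)$. In $\mathbf U\otimes_UL(w)=U^{\otimes(m-1)}\otimes L(w)$, write $z\otimes v=\sum u_a\otimes v_a$, where the $v_a$ form a basis of $L(w)$. Let $V$ be any tensor product of $m-1$ finite-dimensional modules. Then $z$ kills the image of the coevaluation map $L(w)\to V\otimes(V^*\otimes L(w))$. Hence every $u_a$ kills $V$. By separation $u_a=0$, so $zv=0$. ∎

If $S=\emptyset$, then $X$ is finite-dimensional and $W$ is of type (I).

Assume from now on that $S\ne\emptyset$, and number the holes so that $S=\{0,\dots,|S|-1\}$. Lemma 4.1 excludes $|S|=1$, so $0,1\in S$.

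**Lemma 4.2.** *If $E_1$ is not injective on $X$, then $X=L(t_1)\otimes\dots\otimes L(t_m)$, and $W$ is of type (II).*

*Proof.* Since $\Lambda_1$ is a scalar on $X$, the operator $K_1$ satisfies a quadratic equation on $\ker E_1$. So $X$ contains a highest weight module for the first factor, and hence a simple one. Thus $X=L(t_1)\otimes X'$, and $L(t_1)=M(t_1)$ because $1\in S$.

By Lemmas 2.2(b) and 2.1(b), the weight space $X'^\natural[w/t_1]$ has dimension $\dim W$. It is stable under the commuting operators $(K_2\cdots K_j)^{-1}$. So it contains a joint eigenvector $y$ of $K_2,\dots,K_m$.

We have $E^ay=0$ for some $a$. Separating joint eigenvalues gives $E_j^ay=0$ for every $j\geq 2$. So $X'$ has a joint highest weight vector. Being simple, it is a tensor product of modules $L(t_j)$. ∎

It remains to treat the case

$(*)$ $E_1$ is injective on $X(W,w)$ for every admissible lift $w$ of $c_0$.

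Under $(*)$ we have $|S|\ge3$. Otherwise the factors $2,\dots,m$ would be finite-dimensional, and $E$ would be injective on $X$ by Lemma 2.2(a).

Since $\mathrm{ad}(E)e_1=0$, the element $e_1$ gives injections
$$e_1:\mathrm{Sing}_{w'}X\hookrightarrow\mathrm{Sing}_{q^2w'}X.\tag{4}$$
Since $0\in S$, the module $Y$ has no nonzero finite-dimensional submodule. So for $d\ge1$ we also have injections
$$F^d:\mathrm{Sing}_{\pm q^d}X\hookrightarrow\mathrm{Sing}_{\pm q^{-d}}X.\tag{5}$$

**Lemma 4.3.** *Under $(*)$, $\mathrm{Sing}_{q^{2r}w}X\ne0$ for all $r\in\mathbb Z$.*

*Proof.* By (4), this holds for $r\ge0$, and it suffices to find singular vectors of arbitrarily low weight. If $w$ is integral, use (5).

Suppose $w$ is not integral. By (4) for $w^{-1}$, the number $\theta(q^{2r}w^{-1})$ is an eigenvalue of $\Lambda_0$ on $Y(W,w^{-1})$ for every $r\ge0$. By Corollary 3.3(b) it is an eigenvalue on $Y$. A singular weight vector in that eigenspace lies in $\mathrm{Sing}_{q^{-2r}w}X$. ∎

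### 4.2. The main step

**Proposition 4.4.** *Under $(*)$, $|S|=3$.*

*Proof.* Suppose that $2,3\in S$. Let $\Gamma=\Lambda_{\{2,\dots,m\}}$, and let $p$ be its minimal polynomial on $W$. Let $Y_r$ be the generalized eigenspace of $\Lambda_0$ on $Y$ for the eigenvalue $\theta(q^{-2r}w)$. It is nonzero by Lemma 4.3.

*Step 1: $p(\Gamma)^2Y_r=0$ for $r\gg0$.* The element $\Gamma$ commutes with $e_1$ and with $U$. By (4), $p(\Gamma)$ kills $\mathrm{Sing}_{q^{-2r}w}X$ for $r\ge0$. If $w$ is integral, $Y_r$ may also have singular vectors of one higher weight, and $p(\Gamma)$ kills these by (5).

So $p(\Gamma)$ kills all singular vectors of $Y_r$, and these have at most two weights. The top weight space of any nonzero submodule of $Y_r$ consists of singular vectors. Applying $p(\Gamma)$ therefore lowers the top weight, and applying it twice gives zero.

*Step 2: $p(\Gamma)^2X=0$.* Consider the left ideal
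$$\mathfrak a=\{a\in\mathbf U: aY_r=0\text{ for all }r\gg0\}.$$
By Lemma 2.2(c), for each $b\in B$ there is a $d$ such that $bY_r\subset\sum_{|r'-r|\le d}Y_{r'}$ for all $r$. Hence $\mathfrak aB\subset\mathfrak a$.

For $s\in\mathcal K$, the chain of left ideals $\mathfrak a\subset\mathfrak as^{-1}\subset\mathfrak as^{-2}\subset\cdots$ stabilizes, because $\mathbf U$ is Noetherian. So $\mathfrak as^{-1}=\mathfrak a$, and $\mathfrak a$ is a two-sided ideal by Lemma 2.3(a).

As a left ideal $\mathfrak a$ is finitely generated, so $\mathfrak aY_r=0$ for some $r$. Then $\mathfrak aX=\mathfrak a\mathbf UY_r=0$. By Step 1, $p(\Gamma)^2\in\mathfrak a$.

*Step 3: a contradiction.* The annihilator of $X$ is stable under conjugation by each $K_j$, so it is $\mathbb Z^m$-graded. The homogeneous components of $\Gamma$ have degrees $0$ and $\epsilon_a-\epsilon_b$, where the $\epsilon_a$ are the standard basis vectors. The component of degree $\epsilon_2-\epsilon_3$ is a nonzero multiple of $E_2F_3$ times a monomial in the $K_j^{\pm1}$.

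Let $d=2\deg p$. The component of $p(\Gamma)^2$ of degree $d(\epsilon_2-\epsilon_3)$ is then $E_2^dF_3^d$ times a unit. So $E_2^dF_3^dX=0$.

The product of the ideals generated by $E_2^d$ and by $F_3^d$ is generated by $E_2^dF_3^d$. Since $X$ is simple, $E_2^dX=0$ or $F_3^dX=0$. Then $X$ contains a simple highest or lowest weight module for that factor, and this module is finite-dimensional. By Lemma 4.1(a), this contradicts $2,3\in S$. ∎

### 4.3. Three infinite holes

Assume $(*)$, so that $S=\{0,1,2\}$. Then $X=X_2\otimes V$, where $X_2$ is a simple $U^{\otimes2}$-module and $V=L(t_3)\otimes\dots\otimes L(t_m)$ is finite-dimensional. Also $Y=X_2^\natural\otimes V$. Let $C=(w/\lambda)q^{2\mathbb Z}$, where $\lambda$ is any weight of $V$.

**Lemma 4.5.** *We have $\dim\mathrm{Sing}_{w'}X_2=1$ for all $w'\in C$, and $E$ is surjective on $X_2^\natural$.*

*Proof.* Take a singular vector of $X$. Its component of lowest $V$-weight yields a singular vector of $X_2$. So by Lemma 4.3 and the injectivity of $e_1$, all these spaces are nonzero.

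Sufficiently high $w'\in C$ are admissible. For them, $\mathrm{Sing}_{w'}X_2$ is a simple $Z_2$-module, hence a line. So all the spaces are lines, and $e_1$ maps each onto the next.

By (1), for singular $y$ the vector $E^jk_1^jy$ is a nonzero multiple of $e_1^jy$. So every singular vector lies in $E^jX_2^\natural$ for all $j$. Surjectivity follows by induction on the order of nilpotency. ∎

Filter $V$ by Borel submodules with one-dimensional quotients. On each resulting subquotient of $X_2^\natural\otimes V$, the operator $E$ acts as $E\otimes1$, which is surjective. Therefore
$$\dim\mathrm{Sing}_w(X_2\otimes V)=\dim V.\tag{6}$$

For admissible $w'\in C$, let $W_{w'}$ be the one-dimensional $Z_2$-module with values $(\theta(w'),c_1,c_2)$. Then $X_2=X(W_{w'},w')$. So $W$ is determined by $c$ and $S$. Note also that $c$ is resonant if and only if $t_1t_2q^{-1}\in C$ for some lifts $t_1,t_2$. This holds if and only if $(\theta(w'),c_1,c_2)$ is resonant.

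*Under $(*)$, $c$ is not resonant.* Suppose that $t_1t_2q^{-1}\in C$.

If $w$ is not integral, then $w'=t_1t_2q^{-1}$ is admissible. Proposition 3.2 gives $X_2\cong L(t_1)\otimes L(t_2)$, which contradicts $(*)$.

If $w$ is integral, we may take $t_1,t_2$ non-dominant, since inverting an integral number multiplies it by an element of $q^{2\mathbb Z}$. Let $w'=\pm q^d\in C$ with $d\gg0$. By Lemma 2.1(b), the space $\mathrm{Sing}_{1/t_1}(L(t_2)\otimes L(w'))$ is nonzero. It is the module $W_{w'}$, written in another numbering. So $W_{w'}$ is finite at hole $0$. By Lemma 4.1(b), $X_2^\natural$ contains a nonzero finite-dimensional submodule, and hence so does $Y$. This contradicts $0\in S$.

*Construction of the modules (III).* Let $c$ be non-resonant, with dominant lifts $t_3,\dots,t_m$. Define $w$, $V$ and $C$ as above, and choose an admissible $w'\in C$.

Modules of types (I) and (II) have resonant central values. So $W_{w'}$ satisfies $(*)$, and Lemma 4.5 applies to $X_2=X(W_{w'},w')$. By (6) and Proposition 3.2,
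$$\mathcal P(c,S)=\mathrm{Sing}_w(X_2\otimes V)$$
is simple of dimension $\dim V$. It is finite at $3,\dots,m$ and is not of type (I) or (II). So its set of infinite holes is exactly $\{0,1,2\}$.

### 4.4. Simplicity, dimensions and isomorphisms

We have shown that the list is complete. The nonzero modules (I) and (II) are simple by Proposition 3.2. The dimension of $\mathcal L(t)$ is given by Lemma 2.1(b).

Lemma 4.1 gives $S(\mathcal M(t))=\emptyset$ and $S(\mathcal L(t))=S(t)$. Resonance separates (II) from (III). So it remains to decide when $\mathcal L(t)\cong\mathcal L(t')$, given that $S(t)=S(t')$. The following argument works in any numbering with $0\in S(t)$.

If $t_0=t'_0$, then $t=t'$ by Proposition 3.2. Otherwise $t'_0=t_0^{-1}$, and $t_0$ is not integral. Both tensor products have weights bounded above. By Corollary 3.3(b), $\Lambda_0$ then has only finitely many eigenvalues on them. By the dimension formula, this forces $|S(t)|=2$.

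Conversely, let $S(t)=\{0,1\}$ with $t_0$ not integral. By Lemmas 2.2(a) and 4.2, $X(\mathcal L(t),t_0)$ is a tensor product of highest weight modules. So $\mathcal L(t)\cong\mathcal L(t')$ with $t'_0=t_0^{-1}$. Both $\prod t_i$ and $\prod t_i'$ lie in $q^{n+2\mathbb Z}$, which forces $t_1'=t_1^{-1}$. This proves Theorem A. ∎

## 5. Proof of Theorem B

### 5.1. The one-holed torus

The following lemma restates known results [HP, H1].

**Lemma 5.1.** *Let $T$ be a one-holed torus and $\gamma\subset T$ a nonseparating curve. Each finite-dimensional simple $\mathrm{Sk}(T)$-module has a type $(\sigma,D)$. There is one module of type $(-1,D)$ for each $D\ge1$, of dimension $D$. There are four of type $(1,D)$ for each even $D\geq 2$, of dimension $D/2$. On a module of type $(\sigma,D)$:*

- *$-\partial T$ acts by $\theta(\sigma q^D)$;*
- *the eigenvalues of $-\gamma$ are the $\theta(q^rx)$ with $0\le r<D$, for some $x$ with $x^2=\sigma q^{1-D}$;*
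- *if $\sigma=1$, some curve meeting $\gamma$ once has nonzero trace.*

*Proof.* By [BP], $\mathrm{Sk}(T)$ is generated by curves $x_1=\gamma,x_2,x_3$, with defining relations
$$Ax_ix_{i+1}-A^{-1}x_{i+1}x_i=(A^2-A^{-2})x_{i+2}\qquad(i\in\mathbb Z/3).\tag{7}$$
In the generators $-x_i$, this is the universal Askey–Wilson algebra with parameter $A$, modulo its three defining central elements. Its Casimir element $\Omega$ satisfies $-\partial T=\Omega-\theta(q)$.

By [H1], the simple modules of the universal algebra are the modules $V_d(a,b,c)$, of dimension $d+1$, for which
$$abc,\ a^{-1}bc,\ ab^{-1}c,\ abc^{-1}\notin\{A^{1-d},A^{3-d},\dots,A^{d-1}\}.$$
The parameters $a,b,c$ are determined up to inversion. The three generators have eigenvalues $\theta(aA^{2i-d})$, $\theta(bA^{2i-d})$ and $\theta(cA^{2i-d})$ for $0\le i\le d$.

Put $\nu=A^{d+1}$. The three central elements act by $\theta(b)\theta(c)+\theta(a)\theta(\nu)$ and its cyclic permutations. The element $\Omega$ acts by
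$$\theta(A)^2-\theta(a)^2-\theta(b)^2-\theta(c)^2-\theta(\nu)^2-\theta(a)\theta(b)\theta(c)\theta(\nu);$$
see [H1, T].

The three central elements vanish in exactly two cases. In the first, $a^2=b^2=c^2=-1$, which gives type $(-1,d+1)$. In the second, up to inversion, $a,b,c\in\{\pm\nu\}$ with $abc=-\nu^3$, which gives type $(1,2d+2)$. The assertions follow by substitution. ∎

In particular, every eigenvalue of a nonseparating curve on a finite-dimensional module of any skein algebra has the form $-\theta(x)$ with $x$ **not integral**.

The lemma proves part 2 of Theorem B for $n=1$. It also settles the closed torus, where $-\partial T=\theta(q)$.

Part 2 implies the case $g\ge2$. Cut the surface along $g-1$ nonseparating curves to obtain a connected surface of genus one, and restrict a finite-dimensional module to it. By part 2, the cut curves have eigenvalues $-\theta(x)$ with $x$ integral, which is a contradiction.

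It remains to prove part 2 for $n\ge2$.

### 5.2. Cutting along a nonseparating curve

Let $\Sigma=\Sigma_{1,n}$ and $\mathcal A=\mathrm{Sk}(\Sigma)$, and fix $\gamma\subset T\subset\Sigma$ as above. Put $G=-\gamma$ and $H=-\partial T$. Let $\mathcal A_0=\mathrm{Sk}(\Sigma\setminus\gamma)$. This is the skein algebra of a sphere with holes $u,u',1,\dots,n$.

Grade $\mathcal A$ by the intersection number with $\gamma$ modulo $2$. Let $\mathcal F_j$ be the span of the diagrams that meet $\gamma$ in $j,j-2,\dots$ points. Thus $\mathcal F_0$ is the image of $\mathcal A_0$, and $\mathcal F_{-1}=0$.

Let $\mathsf l$ and $\mathsf r$ denote left and right multiplication by $G$. Put
$$P_j(\alpha,\beta)=\alpha^2+\beta^2-\theta(q^j)\alpha\beta+(q^j-q^{-j})^2,$$
so that $P_j(\alpha,\theta(x))=(\alpha-\theta(q^jx))(\alpha-\theta(q^{-j}x))$. We claim that
$$P_j(\mathsf l,\mathsf r)\,\mathcal F_j\subset\mathcal F_{j-2}\qquad(j\ge1).\tag{8}$$
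Indeed, let $\tau$ twist a diagram with $j$ intersection points by $1/j$ of a turn along $\gamma$. Resolving the $j$ crossings gives, modulo $\mathcal F_{j-2}$,
$$\mathsf l=-(A^j\tau+A^{-j}\tau^{-1}),\qquad \mathsf r=-(A^{-j}\tau+A^j\tau^{-1}).$$
These satisfy $P_j(\mathsf l,\mathsf r)=0$, which proves (8).

For even $j$ put $\Pi_j=P_2P_4\cdots P_j$. Then $\Pi_j(\mathsf l,\mathsf r)\mathcal F_j\subset\mathcal F_0$. Moreover $\Pi_j(\theta(x),\theta(x))\neq0$ when $x$ is not integral.

We classify the finite-dimensional *graded-simple* modules $N$. This suffices, because every simple module $W$ is a quotient of a graded-simple submodule of $W\otimes\mathbb F[\mathbb Z/2]$. Here $W\otimes\mathbb F[\mathbb Z/2]\cong W\oplus W^-$, where $W^-$ is $W$ with the odd elements acting by the opposite sign. Conversely, $N$ embeds in $W\otimes\mathbb F[\mathbb Z/2]$ for any simple quotient $W$. So $N$ is either simple or equal to $W\otimes\mathbb F[\mathbb Z/2]$.

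A *piece* of $N$ is a nonzero generalized eigenspace of $G$ in one of the two homogeneous components of $N$.

**Lemma 5.2.** *Every piece $N'$ is a simple $\mathcal A_0$-module. In particular, $G$ acts on it by a scalar.*

*Proof.* The homogeneous component containing $N'$ is simple over the even part of $\mathcal A$. So every endomorphism of $N'$ has the form $\pi a\pi$. Here $a\in\mathcal F_j$ with $j$ even, and $\pi$ is the spectral projector, a polynomial in $G$.

The operator $\Pi_j(\mathsf l,\mathsf r)$ is invertible on $\mathrm{End}\,N'$. It preserves the image of $\mathcal A_0$, and it sends $\pi a\pi$ into that image. Hence $\pi a\pi$ lies in the image. ∎

An eigenvalue $\theta(x)$ of $G$ has $x^2=\sigma q^i$ for some $\sigma=\pm1$ and $i\in\mathbb Z$. Call $|i|$ its *size*. Let $D-1$ be the largest size occurring on $N$, and call a piece *extreme* if its eigenvalue has that size.

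By Lemma 5.1, a composition factor for $\mathrm{Sk}(T)$ that contains an eigenvalue of size $D-1$ has type $(\sigma,D)$. So on an extreme piece, $H$ has the single eigenvalue $\theta(y)$, where $y=\sigma q^D$.

Let $\mathcal T=\{(x,t_1,\dots,t_n):x^2\prod t_i=q^n\}$. For $(x,t)\in\mathcal T$, write $\chi_{x,t}$ for the character $\chi_{(x,x,t)}$ of $\mathcal A_0$.

**Lemma 5.3.** *Every extreme piece is $\chi_{x,t}$ for some $(x,t)\in\mathcal T$ with $x^2=\sigma q^{1-D}$.*

*Proof.* Write the eigenvalue of $G$ as $\theta(x)$ with $x^2=qy^{-1}$. We apply Theorem A. The holes $u,u'$ are infinite, since $x$ is not integral. Number them $0,1$, in such a way that $H$ is the Casimir element of the remaining factors.

Suppose that the piece is of type (III). Lemma 2.2(c) gives $y^{\pm1}\in q^{n-1+2\mathbb Z}\prod t_i$. Then $x^{\pm2}\prod t_i\in q^{n+2\mathbb Z}$, which contradicts non-resonance.

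So the piece is $\mathcal L(t_u,t_{u'},t)$, of some level $\ell\ge0$, with $t_u,t_{u'}\in\{x^{\pm1}\}$. Put $L=\bigotimes_{i=1}^nL(t_i)$ and $s=q^{1-n}\prod t_i$. Then $t_ut_{u'}s=q^{1+2\ell}$.

By Lemma 2.1(b), the eigenvalues of $H$ on the piece are those of $\Lambda$ on the weight space of depth $\ell$ in $L$. That space contains $F^\ell$ applied to the highest weight vector, and this vector is nonzero. So $s=y^{\pm1}$.

Now $y\notin q^{1+2\mathbb Z}$ excludes $t_ut_{u'}=1$, and $\ell\ge0$ excludes $s=y^{-1}$. Two cases remain:

- $t_u=t_{u'}=x$ and $\ell=0$, which is the assertion;
- $t_u=t_{u'}=x^{-1}$ and $\ell=D-1$.

Consider the second case. If $D=1$, replace $x$ by $x^{-1}$. If $L$ is finite-dimensional, the isomorphism in Theorem A reduces it to the first case.

Otherwise $D\ge2$, and $L$ is infinite-dimensional with $s$ dominant. So at least two factors of $L$ have dimension greater than one, and $L$ has a singular vector of depth one. Since $F$ is injective on $L$, the number $\theta(q^{-2}y)\ne\theta(y)$ is an eigenvalue of $H$ on the piece. This is a contradiction. ∎

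### 5.3. Highest weight modules

We construct modules by continuing the skein modules of a solid torus algebraically in their colours. The same principle is used in [DS].

Fix a hole $i$. Call $(x,t)\in\mathcal T$ *geometric* if $x=q^f$ and $t_j=q^{d_j}$ for $j\neq i$, with $f,d_j\ge1$. Then $t_i=q^{-d_i}$ with $d_i\ge1$. The geometric points at which $f$ and the $d_j$ exceed any given bound are Zariski dense in $\mathcal T$.

For a geometric point, let $\mathcal H$ be the skein module of the solid torus with meridian $\gamma$, with boundary points coloured by $L(q^{d_1}),\dots,L(q^{d_n})$. It is an $\mathcal A$-module. Fusion along the meridian disc gives a decomposition of $\mathcal A_0$-modules
$$\mathcal H=\bigoplus_{r\ge0}\mathcal H^r,\qquad \mathcal H^r=\mathcal M(q^{f+r},q^{f+r},q^{d_1},\dots,q^{d_n}).$$
Here $\mathcal H^0=\chi_{x,t}$ and $\dim\mathcal H^r\le\binom{r+n-1}{n-1}$. By the fusion rules, $\mathcal F_j\mathcal H^0$ lies in the sum of the $\mathcal H^r$ with $r\le j$ and $r\equiv j\pmod 2$.

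Define a linear form $\omega=\omega_{x,t}$ on $\mathcal A$ as follows. It vanishes on odd elements. For $a\in\mathcal F_j$ with $j$ even, lift $\Pi_j(\mathsf l,\mathsf r)a$ to $a_0\in\mathcal A_0$ and put
$$\omega(a)=\chi_{x,t}(a_0)\big/\Pi_j(\theta(x),\theta(x)).$$
At geometric points with $f\gg0$, the number $\omega(a)$ is the matrix coefficient of $a$ on the line $\mathcal H^0$. So $\omega(a)$ is a well-defined rational function on $\mathcal T$, and it is regular wherever $x$ is not integral. For such $x$ put
$$N(x,t)=\mathcal A/\{b:\omega(\mathcal Ab)=0\},$$
and let $v$ be the image of $1$.

**Lemma 5.4.** *The module $N(x,t)$ is graded-simple. It is a direct sum $\bigoplus_{r\ge0}N^r$, where $N^r$ is finite-dimensional of parity $r$, and $G$ acts on $N^r$ by $\theta(q^rx)$. Moreover $N^0=\chi_{x,t}$, and the following hold.*

(a) *If $t_j$ is dominant, the ideal $I_j(t_j)\subset\mathcal A_0$ kills $N^r$.*

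(b) *If $t_i$ is not dominant, take $i$ as hole $0$. Then every composition factor of $N^r$ occurs in*
$$\mathcal W^r=\mathrm{Sing}_{1/t_i}\Big(M(q^rx)\otimes M(q^rx)\otimes\bigotimes_{j\ne i}M(t_j)\Big).$$

*Proof.* Let $b\in\mathcal F_j$. The identity
$$\omega\Big(a\prod_{0\le r\le j,\ r\equiv j}(G-\theta(q^rx))\,b\Big)=0$$
holds at geometric points with $f\gg0$, hence identically. The numbers $\theta(q^rx)$ with $r$ of fixed parity are distinct. This gives the decomposition.

The space $N^r$ is spanned by vectors $\pi(G)bv$. Here $\pi$ is a Lagrange interpolation polynomial, whose coefficients are regular for non-integral $x$. At geometric points the corresponding vectors lie in $\mathcal H^r$. So every finite matrix $\big(\omega(a_\alpha\pi(G)b_\beta)\big)$ has rank at most $\binom{r+n-1}{n-1}$. This bounds $\dim N^r$ and gives $N^0=\mathbb Fv=\chi_{x,t}$.

A nonzero graded submodule contains an even vector on which $\omega$ is nonzero. Projecting that vector to $N^0$ shows that the submodule contains $v$. So $N(x,t)$ is graded-simple.

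(a) Let $t_j=q^d$, and choose $i\ne j$. The geometric points with $d_j=d$ are dense in the hypersurface $t_j=q^d$. At these points $I_j(t_j)$ kills $\mathcal H$. So $\omega(\mathcal A\,I_j(t_j)\,\mathcal A)=0$ on the hypersurface.

For $t_j=-q^d$, choose an arc from $i$ to $j$ that misses $\gamma$. Apply the automorphism that negates the diagrams meeting this arc an odd number of times.

(b) By Lemma 2.1(a), $\mathcal W^r$ is the cokernel of the injective map $F$ between two weight spaces of constant dimension. So for $z\in\mathcal A_0$, the characteristic polynomial $p_z$ of $z$ on $\mathcal W^r$ has coefficients that are regular on $\mathcal T$.

At geometric points with $f,d_j>r$ we have $\mathcal W^r=\mathcal H^r$. By density, $p_z(z)$ kills $N^r$. Suppose that some composition factor of $N^r$ does not occur in $\mathcal W^r$. Then some $z$ acts as $1$ on that factor and nilpotently on $\mathcal W^r$, which is a contradiction. ∎

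### 5.4. The classification

Let $N$ be finite-dimensional and graded-simple, with an extreme piece $\mathbb Fv=\chi_{x,t}$. Shift the parity so that $v$ is even.

Let $\varphi$ be the linear form with $\varphi(v)=1$ that vanishes on the other pieces. The definition of $\omega$ gives $\varphi(av)=\omega_{x,t}(a)$. Hence $N\cong N(x,t)$.

**Step 1: $N^r\ne0$ for $0\le r<D$.** Take a graded composition factor $N'$ of $N$ for $\mathrm{Sk}(T)$ that contains the eigenvalue $\theta(x)$. Its simple quotient $W$ has type $(\sigma,D)$, and so it has all the eigenvalues $\theta(q^rx)$ with $0\le r<D$.

If $\sigma=-1$, the numbers $\theta(q^rx)$ with $r\ge0$ are distinct, and the claim follows.

If $\sigma=1$, some odd element has nonzero trace on $W$, whereas odd elements have trace zero on $N'$. So $N'=W\otimes\mathbb F[\mathbb Z/2]$, and each eigenvalue occurs in both parities.

**Step 2: every $t_i$ is dominant.** Suppose first that $D\ge2$. By Lemma 5.3, the extreme piece $N^{D-1}$ is $\chi_{x',t'}$ with $x'^2=\sigma q^{1-D}$. In particular $x'\ne q^{D-1}x$.

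Suppose that $t_i$ is not dominant. By Lemmas 5.4(b) and 2.1(a),
$$\chi_{x',t'}\cong\mathcal L(q^{D-1}x,\,q^{D-1}x,\,t'')$$
for some $t''$, and the holes $i,u,u'$ are infinite for this module. Then $t_i'$ is not dominant, and $\chi_{x',t'}=\mathcal L(x',x',t')$ in the same numbering. There are at least three infinite holes, so §4.4 gives $x'=q^{D-1}x$. This is a contradiction.

Now let $D=1$. Then $x^2=-1$ and $N=N^0$, so odd elements act by zero. A curve in $\Sigma\setminus\gamma$ enclosing $u$ and $i$ meets some odd curve exactly once. By (7) it acts by zero. Formula (3) gives $\theta(q^{-1}xt_i)=0$, so $t_i=\pm q$.

In both cases we may write $t_i=\varepsilon_iq^{d_i}$ with $d_i\geq1$. The equation of $\mathcal T$ gives
$$\sigma=\prod\varepsilon_i,\qquad D-1=\sum(d_i-1).\tag{9}$$
By Lemma 5.1, $\sigma=-1$ or $D$ is even.

**Step 3: existence.** Conversely, let $t$ be dominant, and define $\sigma$ and $D$ by (9). Assume that $\sigma=-1$ or $D$ is even. Both solutions of $x^2=\sigma q^{1-D}$ are non-integral, so $N=N(x,t)$ is defined.

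By Lemma 5.4(a) and Theorem A, a composition factor of $N^r$ is $\mathcal L(t_u,t_{u'},t)$ with $t_u,t_{u'}\in\{(q^rx)^{\pm1}\}$. The case $t_ut_{u'}=1$ would make $x$ integral. So the factor is isomorphic to $\mathcal L(q^rx,q^rx,t)$. Its dimension is that of the weight space of depth $r$ in $\bigotimes L(t_i)$, which is zero for $r\ge D$.

Thus $N$ is finite-dimensional, and $N^0$ is extreme. By Lemma 5.2 and Step 1, each $N^r$ with $r<D$ is simple and nonzero. Hence $\dim N=\prod d_i$.

**Step 4: counting.** We have $(q^{D-1}x)^{-1}=\sigma x$. So Theorem A gives $N^{D-1}\cong\chi_{\sigma x,t}$. Hence $N(x,t)\cong N(\sigma x,t)$, by an isomorphism of parity $D-1$.

If $\sigma=-1$, the grading is determined by $G$, so $N$ is simple. The two choices of $x$ give the same module. There is therefore exactly one simple module, of dimension $\prod d_i$.

If $\sigma=1$, then $N$ has an odd automorphism, so it is not simple by Schur's lemma. Thus $N=W\oplus W^-$, and $W$ is simple over the even part of $\mathcal A$. An isomorphism $W\cong W^-$ would be a scalar, so odd elements would act by zero. This is impossible, because $v$ generates $N$ and $N^1\ne0$. The two choices of $x$ give different spectra of $G$. There are therefore exactly four simple modules, each of dimension $\frac12\prod d_i$.

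This proves Theorem B. ∎

## References

[BFK] D. Bullock, C. Frohman, J. Kania-Bartoszyńska, *Topological interpretations of lattice gauge field theory*, Comm. Math. Phys. 198 (1998).

[BG] J. Bernstein, S. Gelfand, *Tensor products of finite and infinite dimensional representations of semisimple Lie algebras*, Compositio Math. 41 (1980).

[BP] D. Bullock, J. Przytycki, *Multiplicative structure of Kauffman bracket skein module quantizations*, Proc. Amer. Math. Soc. 128 (2000).

[BR] S. Baseilhac, P. Roche, *Unrestricted quantum moduli algebras. I. The case of punctured spheres*, arXiv:1912.02440.

[CFPR] N. Crampé, L. Frappat, L. Poulain d'Andecy, E. Ragoucy, *The higher-rank Askey–Wilson algebra and its braid group automorphisms*, arXiv:2303.17677.

[CGPV] N. Crampé, J. Gaboriaud, L. Poulain d'Andecy, L. Vinet, *Racah algebras, the centralizer $Z_n(\mathfrak{sl}_2)$ and its Hilbert–Poincaré series*, arXiv:2105.01086.

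[CL] J. Cooke, A. Lacabanne, *Higher rank Askey–Wilson algebras as skein algebras*, arXiv:2205.04414.

[DDV] H. De Bie, H. De Clercq, W. van de Vijver, *The higher rank $q$-deformed Bannai–Ito and Askey–Wilson algebra*, Comm. Math. Phys. 374 (2020).

[DS] R. Detcherry, R. Santharoubane, *An embedding of skein algebras of surfaces into localized quantum tori from Dehn–Thurston coordinates*, Geom. Topol. 29 (2025).

[G] J.-C. Guu, *A disproof of Santharoubane's conjecture on presentations of generic skein algebras*, arXiv:2608.08441.

[GW] W. Groenevelt, C. Wagenaar, *An Askey–Wilson algebra of rank 2*, arXiv:2206.03986.

[H1] H.-W. Huang, *Finite-dimensional irreducible modules of the universal Askey–Wilson algebra*, Comm. Math. Phys. 340 (2015); arXiv:1210.1740.

[H2] H.-W. Huang, *An embedding of the universal Askey–Wilson algebra into $U_q(\mathfrak{sl}_2)\otimes U_q(\mathfrak{sl}_2)\otimes U_q(\mathfrak{sl}_2)$*, Nuclear Phys. B 922 (2017).

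[HP] M. Havlíček, S. Pošta, *On the classification of irreducible finite-dimensional representations of $U'_q(\mathfrak{so}_3)$ algebra*, J. Math. Phys. 42 (2001).

[IK] N. Iorgov, A. Klimyk, *Classification theorem on irreducible representations of the $q$-deformed algebra $U'_q(\mathfrak{so}_n)$*, Int. J. Math. Math. Sci. (2005), 225–262.

[J] J. C. Jantzen, *Lectures on Quantum Groups*, Amer. Math. Soc., 1996.

[JL] A. Joseph, G. Letzter, *Separation of variables for quantized enveloping algebras*, Amer. J. Math. 116 (1994).

[KL] L. Kauffman, S. Lins, *Temperley–Lieb Recoupling Theory and Invariants of 3-Manifolds*, Princeton Univ. Press, 1994.

[LM] J. Lepowsky, G. McCollum, *On the determination of irreducible modules by restriction to a subalgebra*, Trans. Amer. Math. Soc. 176 (1973).

[T] P. Terwilliger, *The universal Askey–Wilson algebra and the equitable presentation of $U_q(\mathfrak{sl}_2)$*, SIGMA 7 (2011).

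[VY] C. Voigt, R. Yuncken, *Complex Semisimple Quantum Groups and Representation Theory*, Lecture Notes in Math. 2264, Springer, 2020.
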